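\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\E{\mathbb{E}}
\newcommand\X{\mathcal{X}}
\newcommand\Y{\mathcal{Y}}
\newcommand\V{\mathcal{V}}
\newcommand\W{\mathcal{W}}
\newcommand\F{\mathcal{F}}
\newcommand\B{\mathcal{B}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Ecal{\mathcal{E}}
\newcommand\Hcal{\mathcal{H}}
\newcommand\Scal{\mathcal{S}}
\newcommand\Mah{\mathfrak{B}}
\newcommand\Law{\operatorname{Law}}
\newcommand\cl{\operatorname{cl}}
\newcommand\free{\sqsubseteq}
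\newcommand\nfree{\not\sqsubseteq}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Uncountable Ornstein]{An uncountable Ornstein theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the separability hypothesis from Ornstein's theory of Bernoulli shifts. On arbitrary probability spaces, factors and countable inverse limits of Bernoulli shifts are Bernoulli, and Bernoulli shifts are classified by entropy and Maharam type. As for uncountable inverse limits, there is a non-Bernoulli system of Maharam type $\lambda>\aleph_0$ whose factors of smaller type are all Bernoulli if and only if there is an almost free, non-free abelian group of cardinality $\lambda$. The proofs combine Thouvenot's relative theory with a calculus of ``coordinates'' for probability algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The countable Ornstein theorems}

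Let $(\X,\mu)$ be a \emph{probability algebra}, that is, the algebra of events of some probability space modulo null events. A \emph{system} is a probability algebra equipped with a measure-preserving automorphism $T$; we denote it simply by $\X$. A \emph{factor} is a $\sigma$-subalgebra $\Y$ with $T\Y=\Y$. The \emph{Maharam type} $\tau(\X)$ is the least cardinality of a set of events that generates $\X$, and $\X$ is \emph{separable} if $\tau(\X)\leq\aleph_0$. The separable systems are those that can be modelled on a standard probability space.

A system is \emph{Bernoulli} if it has an \emph{independent generator}: a $\sigma$-subalgebra $\Pcal$ whose translates $T^n\Pcal$, $n\in\Z$, are independent and generate $\X$. Equivalently, it is isomorphic to the shift on $(\Omega,\nu)^\Z$ for some probability space $(\Omega,\nu)$, called the \emph{base}. The trivial system counts as Bernoulli. The following results of Ornstein \cite{orn1,orn2,orn3,ornbook} are the foundation of the isomorphism theory of such systems.

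\begin{theorem}[(Countable) Ornstein theorems]\label{orn}
Assume that all systems below are separable.
\begin{itemize}
\item[(i)] Bernoulli systems of equal entropy are isomorphic.
\item[(ii)] Every factor of a Bernoulli system is Bernoulli.
\item[(iii)] A system generated by an increasing sequence of Bernoulli factors is Bernoulli.
\end{itemize}
\end{theorem}

By (ii) and (iii), the Bernoulli property of a separable system is \emph{local}: it holds as soon as it holds for every factor generated by a finite partition. This is how it is usually verified. For instance, it is known for ergodic automorphisms of compact metrizable abelian groups \cite{lind1,miles}, and for weakly mixing extensions of separable Bernoulli systems by compact metrizable groups \cite{rudolph}. Separability enters the proof of Theorem \ref{orn} at a basic level, since the independent generator is constructed in countably many steps, each of which handles one finite partition.

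\subsection{The uncountable Ornstein theorems}

Inseparable systems arise from Loeb spaces, from non-metrizable compact groups, and from uncountable families of random processes. Their study goes back at least to \cite{choksi}. By working with probability algebras rather than with points, the Furstenberg--Zimmer structure theory has been extended to this setting \cite{jam,ehk}. The problem we consider is to do the same for Ornstein theory: does Theorem \ref{orn} hold without separability, and to what extent does the Bernoulli property remain local? Entropy and Bernoulli shifts are developed for general probability algebras in \cite[\S\S385--387]{fremlin}, but the isomorphism theorem is proved there only for countable Maharam type. We know of no earlier treatment of the inseparable case, nor of a formal conjecture about it in the literature.

The first question has a positive answer.

\begin{theorem}[Uncountable Ornstein theorem]\label{main}\leavevmode
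\begin{itemize}
\item[(i)] Inseparable Bernoulli systems of equal Maharam type are isomorphic.
\item[(ii)] Every factor of a Bernoulli system is Bernoulli.
\item[(iii)] A system generated by an increasing sequence of Bernoulli factors is Bernoulli.
\end{itemize}
\end{theorem}

This cannot be deduced by applying Theorem \ref{orn} to each separable factor, because locality fails. To say exactly where it fails, call a system $\X$ \emph{almost Bernoulli} if every factor of Maharam type less than $\tau(\X)$ is Bernoulli. Recall that an abelian group is \emph{almost free} if every subgroup of smaller cardinality is free.

\begin{theorem}[Locality of the Bernoulli property]\label{local}
For an uncountable cardinal $\lambda$, the following are equivalent.
\begin{itemize}
\item[(i)] Every almost Bernoulli system of Maharam type $\lambda$ is Bernoulli.
\item[(ii)] Every almost free abelian group of cardinality $\lambda$ is free.
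\end{itemize}
\end{theorem}

Statement (ii) has been studied in depth, and the results in \cite{shelah1,ms} and \cite[Chapters IV, VII]{em} transfer at once.

\begin{corollary}
Statement \textup{(i)} of Theorem \ref{local} is true if $\lambda$ is singular or weakly compact, and false if $\lambda$ is regular and $\aleph_0<\lambda<\aleph_{\omega^2}$. If $V=L$, it is true only for singular and weakly compact $\lambda$. For $\lambda=\aleph_{\omega^2+1}$ it is independent of ZFC, provided that the existence of infinitely many supercompact cardinals is consistent.
\end{corollary}

The counterexamples are random walks on non-metrizable compact abelian groups. One of them is an explicit system which is Bernoulli if and only if the continuum hypothesis holds (Example \ref{ch}). They show that the theorem of \cite{rudolph} on group extensions needs its metrizability hypothesis. The theorem on group automorphisms does not:

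\begin{theorem}[Group automorphisms]\label{groups}
Every ergodic continuous automorphism of a compact Hausdorff abelian group, equipped with Haar measure, is Bernoulli.
\end{theorem}

We now outline the proofs. By Maharam's theorem, an ergodic system is generated by an independent family of separable subalgebras, which we call coordinates. These need not be invariant, but the image of each under $T$ involves only countably many others. The sets of coordinates that are closed under this dependence give a large lattice of factors, any two of which are independent over their intersection. This reduces questions about inseparable extensions to separable ones, where Thouvenot's relative Ornstein theory applies. The outcome (Proposition \ref{calculus}) is that relatively Bernoulli extensions obey four formal rules familiar from free abelian groups. Theorem \ref{main} follows from these rules in Section \ref{main-sec}. In Section \ref{extract-sec} we use them to turn a failure of locality into a family of countable sets, and in Section \ref{walk-sec} we turn such a family back into a system.

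The formal arguments are adapted from infinite abelian group theory. The closing-off constructions go back to Kaplansky \cite{kap} and Hill \cite{hill}, the induction in Section \ref{extract-sec} is a version of Shelah's $\lambda$-systems \cite{shelah2}, and Appendix \ref{singular-sec} is Shelah's singular compactness argument \cite{shelah1}, in a form close to that of Hodges \cite{hodges}.

\subsection{Notation}

We work in ZFC; ``countable'' includes finite, and $\N=\{0,1,\dots\}$. An increasing transfinite chain is \emph{continuous} if at limit ordinals it is given by the union (or, for $\sigma$-algebras, the join) of the earlier terms. We write $\vee$ for joins of $\sigma$-subalgebras, and $\otimes$ for joins of independent ones. An element of a join always lies in the join of a countable subfamily. Subalgebras $\F,\W$ are \emph{independent over} $\V\subset\F\cap\W$ if $\E(f|\F)=\E(f|\V)$ for all bounded $\W$-measurable $f$. The probability algebra of $\{0,1\}^\kappa$ is denoted $\Mah_\kappa$.

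\section{Relatively Bernoulli extensions}\label{rel-sec}

\begin{definition}[Splitting]
Let $\V\subset\W$ be factors of a system. We say that $\W$ \emph{splits over} $\V$ if $\W=\V\otimes\bigotimes_{j\in J}\B_j$ for some family of \emph{separable} Bernoulli factors $\B_j$. The index set $J$ may be empty or uncountable.
\end{definition}

An independent join of Bernoulli factors is Bernoulli, so a system that splits over the trivial factor is Bernoulli. The converse will be proved in Proposition \ref{split}.

\begin{lemma}[Basic properties]\label{basic}\leavevmode
\begin{itemize}
\item[(i)] If $(\V_\alpha)_{\alpha\leq\delta}$ is a continuous chain of factors and each $\V_{\alpha+1}$ splits over $\V_\alpha$, then $\V_\delta$ splits over $\V_0$.
\item[(ii)] If $\W$ splits over $\V$, and the factors $\F,\W$ are independent over $\V$, then $\F\vee\W$ splits over $\F$.
\end{itemize}
\end{lemma}

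\begin{proof}
For (i), collect the Bernoulli factors from all the steps. For (ii), write $\W=\V\otimes\B$ with $\B=\bigotimes_j\B_j$. For bounded $\B$-measurable $f$ we have $\E(f|\F)=\E(f|\V)=\E f$, so $\F\vee\W=\F\otimes\B$.
\end{proof}

For a random variable $p$ with finitely many values, put $p_n\coloneqq T^np$ and $p_{[0,N)}\coloneqq(p_0,\dots,p_{N-1})$. Let $\bar d_N$ be the transportation distance between laws of words of length $N$, for the normalized Hamming metric. Given a factor $\F$, put $\F^-\coloneqq\F\vee\sigma(p_n:n<0)$ and
$$ \delta_N(p|\F)\coloneqq\E\,\bar d_N\big(\Law(p_{[0,N)}|\F^-),\ \Law(p_{[0,N)}|\F)\big).$$
We call $p$ \emph{very weak Bernoulli over $\F$} if $\delta_N(p|\F)\to0$ as $N\to\infty$. We use the following result of Thouvenot \cite{th1,th2}. See also \cite{kieffer}, and \cite[\S\S1--2]{agtw} for a summary; the passage to the limit is \cite[Proposition 7]{th1}.

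\begin{theorem}[Thouvenot's theorem]\label{thouvenot}
Let $\W$ be a separable ergodic system and $\V$ a factor of finite entropy. Suppose that $\W$ is generated by an increasing sequence of finite partitions, each very weak Bernoulli over $\V$. Then $\W$ splits over $\V$.
\end{theorem}

We need the converse over an arbitrary factor. This is well known in the separable case, and the proof by Marton's inequality (compare \cite{marton,austin}) works in general.

\begin{lemma}\label{vwb}
Let $\F$ be a factor and $\B$ a Bernoulli factor independent of $\F$. Then every finite-valued random variable $p$ in $\F\otimes\B$ is very weak Bernoulli over $\F$.
\end{lemma}

\begin{proof}
Let $\Pcal$ be an independent generator of $\B$, and let $\eps>0$. Choose a finite-valued $\Pcal$-measurable $\xi$, an integer $k$, and an $\F\vee\sigma(\xi_{-k},\dots,\xi_k)$-measurable $q$ with the same alphabet as $p$, such that $\mu(p\neq q)<\eps$. Keep $\F^-=\F\vee\sigma(p_n:n<0)$.

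The law $\pi$ of $\xi_{[0,N)}$ given $\F$ is a deterministic product measure. Let $\nu$ be the law of $\xi_{[0,N)}$ given $\F^-$. The expected relative entropy $\E D_{\mathrm{KL}}(\nu\|\pi)$ is the mutual information of $\xi_{[0,N)}$ and $(p_n)_{n<0}$ given $\F$. With $r\coloneqq(p,\xi)$, it is therefore at most the mutual information of $r_{[0,N)}$ and $(r_n)_{n<0}$ given $\F$, which is
$$ H(r_{[0,N)}|\F)-N\,H\big(r_0\,\big|\,\F\vee\sigma(r_n:n<0)\big)=o(N).$$
Marton's inequality \cite{marton} states that $\bar d_N(\nu,\pi)^2\leq D_{\mathrm{KL}}(\nu\|\pi)/2N$ when $\pi$ is a product measure. Hence $\E\bar d_N(\nu,\pi)\to0$.

Given $\F$, each $q_n$ is a function of $\xi_{n-k},\dots,\xi_{n+k}$. Thus the laws of $q_{[0,N)}$ given $\F^-$ and given $\F$ are at distance at most $(2k+1)\bar d_N(\nu,\pi)+2k/N$. Replacing $q$ by $p$ moves each of these laws by at most $\eps$ in expectation. So $\limsup_N\delta_N(p|\F)\leq2\eps$.
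\end{proof}

The next proposition contains everything we need from relative Ornstein theory. To allow $\V$ to have infinite entropy we use a change of orbits, as in \cite{rw,dp,agtw}.

\begin{proposition}[Descent and limits]\label{descent}
Let $\V\subset\W$ be factors of a system, with $\W$ separable and ergodic. Then $\W$ splits over $\V$ in each of the following cases.
\begin{itemize}
\item[(i)] There are a factor $\F\supset\V$ and a Bernoulli factor $\B$ independent of $\F$, such that $\W\subset\F\otimes\B$ and $\F,\W$ are independent over $\V$.
\item[(ii)] $\W$ is generated by an increasing sequence of factors that split over $\V$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $\V$ has finite entropy. In case (i), let $p$ be a finite-valued variable in $\W$. The whole process $(p_n)_{n\in\Z}$ has the same conditional law given $\F$ as given $\V$, so $\delta_N(p|\V)=\delta_N(p|\F)$, which tends to zero by Lemma \ref{vwb}. In case (ii), the same lemma applies to every finite partition contained in a term of the sequence. In both cases Theorem \ref{thouvenot} gives the claim.

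Now let $\V$ have infinite entropy; in particular it is atomless. By Dye's theorem \cite{dye}, on a standard model of $\V$ there is a transformation $S$ of zero entropy with the same orbits as $T$. Thus there are $\V$-measurable integers $c_n$, with $n\mapsto c_n$ almost surely a bijection of $\Z$, such that
$$ S^nf=\sum_{m\in\Z}1_{c_n=m}\,T^mf.$$
The same formula extends $S$ to the ambient system, where we also have $T^mf=\sum_n1_{c_n=m}S^nf$. So $S$ and $T$ have the same invariant events, and the same factors containing $\V$.

Let $\mathcal G\supset\V$ be a factor and $\Pcal$ a $\sigma$-subalgebra. Conditionally on $\mathcal G$, the family $(S^n\Pcal)_n$ is a permutation of $(T^n\Pcal)_n$. Hence one family consists of algebras independent of each other and of $\mathcal G$ if and only if the other does, and the two families have the same join with $\mathcal G$. Taking $\mathcal G=\F$ or $\mathcal G=\V$, we see that the hypotheses and the conclusion hold for $T$ exactly when they hold for $S$. For $S$ we are in the finite entropy case.
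\end{proof}

\section{A calculus of coordinates}\label{coord-sec}

A \emph{dependence map} on a set $I$ assigns to each $i\in I$ a countable set $D(i)\subset I$. A set $A\subset I$ is \emph{$D$-closed} if $D(i)\subset A$ for all $i\in A$. Arbitrary unions and intersections of such sets are $D$-closed. The closure of a point under countably many dependence maps is countable, and the closure of a set is the union of the closures of its points.

\begin{definition}[Freeness relations]
Fix a dependence map $D$ on $I$, and call the $D$-closed sets \emph{closed}. A \emph{freeness relation} is a relation $A\free B$ between closed sets $A\subset B$ that obeys the following rules for all closed $A,B,C$.
\begin{itemize}
\item[(F1)] If $(A_\alpha)_{\alpha\leq\delta}$ is a continuous chain of closed sets with $A_\alpha\free A_{\alpha+1}$ for all $\alpha<\delta$, then $A_0\free A_\delta$. (For $\delta=0$ this says $A_0\free A_0$.)
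\item[(F2)] If $A\cap B\free B$, then $A\free A\cup B$.
\item[(F3)] If $A\free C$ and $B\subset C$, then $A\cap B\free B$.
\item[(F4)] If $A\free C$, there is a dependence map $F$, with values in $C$ and empty outside $C\setminus A$, such that $B\free C$ whenever $A\subset B\subset C$ and $B$ is closed and $F$-closed.
\end{itemize}
We call $F$ a \emph{witness} for $A\free C$. A closed set $B$ is \emph{free} if $\emptyset\free B$.
\end{definition}

\begin{definition}[Coordinates]
\emph{Coordinates} for a system $\X$ consist of an independent family $(\Ecal_i)_{i\in I}$ of separable $\sigma$-subalgebras generating $\X$, and a dependence map $D$ such that $T^{\pm1}\Ecal_i\subset\X_{D(i)}$ for all $i$. Here $\X_A\coloneqq\bigvee_{i\in A}\Ecal_i$.
\end{definition}

A suitable $D$ exists for any such family, by separability of the $\Ecal_i$. If $A$ is closed then $\X_A$ is a factor. For any $A,B$, the algebras $\X_A,\X_B$ are independent over $\X_{A\cap B}$.

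\begin{lemma}[Existence of coordinates]\label{coords}
Let $\X$ be an ergodic system.
\begin{itemize}
\item[(i)] $\X$ has coordinates. If $\X$ is inseparable, one can take $|I|=\tau(\X)$.
\item[(ii)] If $\X$ is inseparable and $\Y$ is a factor with $\tau(\Y)<\tau(\X)$, then any coordinates for $\Y$ extend to coordinates for $\X$. The index set for $\Y$ is then closed.
\end{itemize}
\end{lemma}

\begin{proof}
If $\X$ is separable, use a single coordinate. Otherwise put $\kappa\coloneqq\tau(\X)$. The Maharam components of a probability algebra are preserved by every automorphism, so by ergodicity $\X$ is homogeneous. By Maharam's theorem \cite[\S\S331--332]{fremlin} it is isomorphic to $\Mah_\kappa$ as a probability algebra, giving (i).

In (ii), every non-zero principal ideal of $\X$ has Maharam type $\kappa>\max(\aleph_0,\tau(\Y))$, so it also has relative Maharam type $\kappa$ over $\Y$. Under this condition the relative form of Maharam's theorem \cite[333F]{fremlin} gives $\X=\Y\otimes\Y'$, where $\Y'$ is a $\sigma$-subalgebra isomorphic to $\Mah_\kappa$ (not necessarily invariant). Adjoin the $\kappa$ independent generating events of $\Y'$ as new coordinates.
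\end{proof}

\begin{proposition}[Splitting is a freeness relation]\label{calculus}
Let $\X$ be an ergodic system with coordinates. For closed $A\subset B$, write $A\free B$ if $\X_B$ splits over $\X_A$. Then $\free$ is a freeness relation.
\end{proposition}

\begin{proof}
Rules (F1) and (F2) follow from Lemma \ref{basic}.

For (F4), write $\X_C=\X_A\otimes\bigotimes_{j\in J}\B_j$. For $i\in C\setminus A$ choose a countable $J(i)\subset J$ with $\Ecal_i\subset\X_A\vee\bigvee_{j\in J(i)}\B_j$. For $j\in J$ choose a countable $C(j)\subset C$ with $\B_j\subset\X_{C(j)}$. Set $F(i)\coloneqq\bigcup_{j\in J(i)}C(j)$ for $i\in C\setminus A$. If $B$ is as in (F4) and $J'\coloneqq\bigcup_{i\in B\setminus A}J(i)$, then
$$ \X_B=\X_A\otimes\bigotimes_{j\in J'}\B_j,\qquad\text{and hence}\qquad \X_C=\X_B\otimes\bigotimes_{j\in J\setminus J'}\B_j.$$

For (F3), let $F$ be a witness for $A\free C$. Well-order $C$, and let $K_\alpha\subset C$ be the closure of its $\alpha$-th point under $D$ and $F$. The sets $C_\alpha\coloneqq A\cup\bigcup_{\beta<\alpha}K_\beta$ form a continuous chain from $A$ to $C$, and $C_\alpha\free C$ by (F4). The sets $B_\alpha\coloneqq B\cap C_\alpha$ form a continuous chain from $A\cap B$ to $B$. Fix $\alpha$ and put $K\coloneqq B\cap K_\alpha$. This is a countable closed set, with $B_{\alpha+1}=B_\alpha\cup K$ and $K\cap C_\alpha=K\cap B_\alpha$. Proposition \ref{descent}(i), applied to
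$$ \W=\X_K,\qquad\F=\X_{C_\alpha},\qquad\V=\X_{K\cap C_\alpha},$$
gives $K\cap B_\alpha\free K$. By (F2) we have $B_\alpha\free B_{\alpha+1}$, and (F1) finishes the proof.
\end{proof}

\section{Proof of the uncountable Ornstein theorem}\label{main-sec}

Part (ii) of Theorem \ref{main} is contained in the following stronger statement.

\begin{proposition}\label{split}
Every factor $\Y$ of a Bernoulli system splits over the trivial factor.
\end{proposition}

\begin{proof}
Let $\Pcal$ be an independent generator of the Bernoulli system, and take $\kappa>\max(\aleph_0,\tau(\Pcal))$. By Maharam's theorem $\Pcal$ embeds in $\Mah_\kappa$. So we may regard $\Y$ as a factor of the shift $\X$ with base $\{0,1\}^\kappa$, and $\tau(\Y)<\kappa=\tau(\X)$. By Lemma \ref{coords} there are coordinates for $\X$ such that $\Y=\X_B$ for a closed set $B$. Since $\X$ is an independent join of $\kappa$ copies of the $2$-shift, $\emptyset\free I$. Rule (F3) now gives $\emptyset\free B$.
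\end{proof}

To prove (i), let $\X$ be Bernoulli with $\tau(\X)=\lambda>\aleph_0$. By Proposition \ref{split}, $\X=\bigotimes_{j\in J}\B_j$ with each $\B_j$ non-trivial, separable and Bernoulli. Necessarily $|J|=\lambda$. Let $h_j>0$ be the entropy of $\B_j$. Take a maximal disjoint family of countable subsets of $J$ on each of which $\sum h_j=\infty$. The uncovered indices form a countable set, which we add to one member of the family. This writes $\X$ as an independent join of $\lambda$ separable Bernoulli factors of infinite entropy. By Theorem \ref{orn}(i), each is isomorphic to the shift with base $\{0,1\}^\N$. So $\X$ is isomorphic to the shift with base $\{0,1\}^\lambda$.

Finally we prove (iii). Let $\X=\bigvee_n\Y_n$, where the $\Y_n$ are Bernoulli and increasing. Choose uncountable cardinals $\tau(\X)<\kappa_0<\kappa_1<\cdots$, and replace $\Y_n$ by its product with the shifts with bases $\{0,1\}^{\kappa_0},\dots,\{0,1\}^{\kappa_n}$. By (ii) it suffices to treat the resulting larger system, so we may assume $\tau(\Y_n)=\kappa_n$. The system $\X$ is ergodic, since the $\Y_n$ are. Repeated use of Lemma \ref{coords} gives coordinates with $\Y_n=\X_{A_n}$, where the $A_n$ are closed and increase to $I$.

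Each $A_n$ is free by Proposition \ref{split}; let $F_n$ be a witness. Well-order $I$, let $K_\alpha$ be the closure of the $\alpha$-th point under $D$ and all the $F_n$, and put $C_\alpha\coloneqq\bigcup_{\beta<\alpha}K_\beta$. Then $C_\alpha\cap A_n\free A_n$ for all $\alpha,n$ by (F4). Fix $\alpha$, and put $K\coloneqq K_\alpha$ and $V\coloneqq K\cap C_\alpha$. By (F3) and then (F2),
$$ V\cap A_n\free K\cap A_n,\qquad V\free V\cup(K\cap A_n).$$
Proposition \ref{descent}(ii) gives $V\free K$, so $C_\alpha\free C_{\alpha+1}$ by (F2). By (F1), $I$ is free, and so $\X$ is Bernoulli. \qed

\section{Extracting a family of countable sets}\label{extract-sec}

Let $(s_j)_{j\in J}$ be a family of countable sets. A function $t$ with $t(j)\in s_j$ for all $j$ is a \emph{transversal} if it is injective, and a \emph{weak transversal} if its fibres are countable. For uncountable $\lambda$, let $\mathrm{NPT}(\lambda)$ be the assertion that some family of $\lambda$ countable sets has no transversal, although every subfamily of size less than $\lambda$ has one. Let $\mathrm{NPT}_w(\lambda)$ be the same assertion for weak transversals. The connection with groups is the following result; see \cite{shelah1,shelah2} and \cite[Chapter VII]{em}.

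\begin{theorem}[Shelah's theorem]\label{shelah}
For uncountable $\lambda$, there is an almost free, non-free abelian group of cardinality $\lambda$ if and only if $\mathrm{NPT}(\lambda)$ holds.
\end{theorem}

We show that a failure of locality for any freeness relation implies $\mathrm{NPT}_w$. The next lemma is proved in Appendix \ref{singular-sec}.

\begin{lemma}[Singular compactness]\label{singular}
Let $\free$ be a freeness relation and $A\subset C$ closed sets, with $\kappa\coloneqq|C\setminus A|$ singular. If $A\free B$ for every closed $B$ with $A\subset B\subset C$ and $|B\setminus A|<\kappa$, then $A\free C$.
\end{lemma}

\begin{lemma}[Countable obstructions]\label{obstruct}
Let $\free$ be a freeness relation and $A\subset C$ closed sets with $A\nfree C$. Then there are countable closed sets $s_j\subset c_j\subset C$, $j\in J$, such that
\begin{itemize}
\item[(a)] $s_j\nfree c_j$ for every $j$;
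\item[(b)] the sets $c_j\setminus s_j$ are pairwise disjoint subsets of $C\setminus A$;
\item[(c)] the family $(s_j\setminus A)_{j\in J}$ has no weak transversal.
\end{itemize}
\end{lemma}

\begin{proof}
We induct on $\kappa\coloneqq|C\setminus A|$. If $\kappa$ is countable, use the single pair in which $c$ is the closure of $C\setminus A$ and $s\coloneqq c\cap A$. Then (a) follows from (F2), (b) is clear, and (c) holds because $s\setminus A$ is empty.

Let $\kappa$ be uncountable. If $A\nfree B$ for some closed $B$ between $A$ and $C$ with $|B\setminus A|<\kappa$, we apply the induction hypothesis to $B$. Otherwise $\kappa$ is regular by Lemma \ref{singular}. Write $C$ as the union of a continuous chain $(B_\alpha)_{\alpha<\kappa}$ of closed sets with $B_0=A$ and $|B_\alpha\setminus A|<\kappa$. Let $E$ be the set of $\alpha$ such that $B_\alpha\nfree B_{\beta(\alpha)}$ for some $\beta(\alpha)>\alpha$. Note that $0\notin E$. If a closed unbounded set missed $E$, then (F1) along that set would give $A\free C$. So $E$ is stationary. Intersecting with a closed unbounded set, we may assume that $E$ consists of limit ordinals and that $\beta(\alpha)\leq\alpha'$ whenever $\alpha<\alpha'$ lie in $E$.

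For $\alpha\in E$, the induction hypothesis applied to $B_\alpha\nfree B_{\beta(\alpha)}$ gives a family indexed by a set $J_\alpha$. Let $J$ be the disjoint union of the $J_\alpha$. Then (a) holds, and so does (b), since the sets $B_{\beta(\alpha)}\setminus B_\alpha$ are disjoint.

Suppose that $t$ is a weak transversal of $(s_j\setminus A)_{j\in J}$. For each $\alpha\in E$ there is $j_\alpha\in J_\alpha$ with $t(j_\alpha)\in B_\alpha$, as otherwise $t$ would violate (c) for $J_\alpha$. Since $\alpha$ is a limit ordinal, $t(j_\alpha)\in B_\gamma$ for some $\gamma<\alpha$. By Fodor's lemma, a single $\gamma$ works for $\kappa$ many $\alpha$. This is impossible, because $|B_\gamma\setminus A|<\kappa$ and $t$ has countable fibres.
\end{proof}

\begin{proposition}\label{extract}
Let $\free$ be a freeness relation on a set $I$ of uncountable cardinality $\lambda$. If every closed set of cardinality less than $\lambda$ is free but $I$ is not, then $\mathrm{NPT}_w(\lambda)$ holds.
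\end{proposition}

\begin{proof}
Apply Lemma \ref{obstruct} to $\emptyset\nfree I$. The family $(s_j)_{j\in J}$ has no weak transversal. The sets $c_j\setminus s_j$ are non-empty and disjoint, so $|J|\leq\lambda$. It suffices to find a weak transversal on each $J'\subset J$ with $|J'|<\lambda$; this also forces $|J|=\lambda$.

The closed set $C\coloneqq\bigcup_{j\in J'}c_j$ is free. Let $F$ be a witness, and let $\cl(i)$ be the closure of $i$ under $D$ and $F$. For $j\in J'$ put $B\coloneqq\bigcup_{i\in s_j}\cl(i)$. Then $B\free C$ by (F4), so $B\cap c_j\free c_j$ by (F3). The set $B\cap c_j$ contains $s_j$, and by (a) it is not equal to $s_j$. Hence there is $t(j)\in s_j$ such that $\cl(t(j))$ meets $c_j\setminus s_j$. By (b), each of the countable sets $\cl(i)$ meets only countably many of the sets $c_j\setminus s_j$. So $t$ is a weak transversal.
\end{proof}

\begin{corollary}\label{npt}
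$\mathrm{NPT}(\lambda)$ and $\mathrm{NPT}_w(\lambda)$ are equivalent.
\end{corollary}

\begin{proof}
A family $(s_j)$ has a weak transversal exactly when $(s_j\times\N)$ has a transversal. So $\mathrm{NPT}_w(\lambda)$ implies $\mathrm{NPT}(\lambda)$.

Conversely, let $(s_j)_{j\in J}$ exemplify $\mathrm{NPT}(\lambda)$. Put $U\coloneqq\bigcup_js_j$ and $I\coloneqq J\sqcup U$, with $D(j)\coloneqq s_j$ for $j\in J$ and $D(u)\coloneqq\emptyset$ for $u\in U$. For closed $A\subset B$, write $A\free B$ if $(s_j\setminus A)_{j\in J\cap(B\setminus A)}$ has a transversal. This family depends only on $B\setminus A$, which gives (F2). Rule (F1) follows by taking unions of transversals, and (F3) by restricting them. For (F4), let $t$ be a transversal showing $A\free C$. Put $F(t(j))\coloneqq\{j\}$, and let $F$ be empty elsewhere. If $B$ is as in (F4) and $j\in J\cap(C\setminus B)$, then $t(j)\notin B$, so $B\free C$. Now apply Proposition \ref{extract}.
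\end{proof}

\section{Random walks on compact groups}\label{walk-sec}

Let $\Scal=(s_j)_{j\in J}$ be a family of \emph{distinct} non-empty countable sets, with union $U$. For each $j$ fix a sequence $s_j(0),s_j(1),\dots$ in $s_j$ that lists every element infinitely often. An \emph{address} is a pair $a=(u,\ell)$, where $u\in U$ and $\ell$ is a finite sequence of natural numbers. Take the following independent random variables, for all $u\in U$, addresses $a$, indices $j\in J$ and times $n\in\Z$:
\begin{itemize}
\item natural numbers $h_u(n)$, equal to $k$ with probability $2^{-k-1}$;
\item uniform bits $x_a(n)\in\Z/2\Z$;
\item uniform bits $y_j(0)\in\Z/2\Z$.
\end{itemize}
We say that at time $n$ the index $j$ \emph{reads} the address
$$ a_j(n)\coloneqq\Big(s_j(k),\big(h_{s_j(0)}(n),\dots,h_{s_j(k)}(n)\big)\Big),\qquad\text{where } k\coloneqq h_{s_j(0)}(n).$$
Define $y_j(n)$ for all $n\in\Z$ by
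\begin{equation}\label{walk}
 y_j(n+1)=y_j(n)+x_{a_j(n)}(n).
\end{equation}
Let $\X(\Scal)$ be the probability algebra generated by these variables, with $T$ the shift $n\mapsto n+1$. This is an extension of a Bernoulli shift by the compact group $(\Z/2\Z)^J$ with its product $\sigma$-algebra, so $T$ preserves the measure.

The system has coordinates indexed by $I\coloneqq U\sqcup J$. The algebra $\Ecal_u$ is generated by all the $h_u(n)$ and $x_{(u,\ell)}(n)$, the algebra $\Ecal_j$ is generated by $y_j(0)$, and $D(u)\coloneqq\{u\}$, $D(j)\coloneqq s_j\cup\{j\}$.

\begin{proposition}\label{criterion}
The system $\X(\Scal)$ is Bernoulli if and only if $\Scal$ has a weak transversal.
\end{proposition}

\begin{proof}
Suppose that $\X=\X(\Scal)$ is Bernoulli. Then $I$ is free by Proposition \ref{split}. Let $F$ be a witness, and let $\cl$ denote closure under $D$ and $F$. Fix $j$, and put $B\coloneqq\bigcup_{u\in s_j}\cl(u)$, so that $B\free I$. We claim that $j\in B$. If not, then $B\cup\{j\}$ is closed, and (F3) gives
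$$ \X_B\otimes\Ecal_j=\X_B\otimes\B$$
for a non-trivial, and hence atomless, Bernoulli factor $\B$. On the left, every event has conditional probability $0$, $1/2$ or $1$ given $\X_B$. On the right, some event has conditional probability $1/3$. This proves the claim. Choose $t(j)\in s_j$ with $j\in\cl(t(j))$. Since the sets $\cl(u)$ are countable, $t$ is a weak transversal.

Conversely, let $t$ be a weak transversal. We construct an independent generator explicitly.

\emph{Step 1: ordering the indices.} The formula $G(j')\coloneqq\{j:t(j)\in s_{j'}\}$ defines a dependence map on $J$. Write $J$ as the union of a continuous chain of $G$-closed sets $J_\alpha$, starting from the empty set, with countable differences. Well-order $J$ by listing these differences one after another, each in order type at most $\omega$. If $j\notin J_\alpha$ and $j'\in J_\alpha$, then $t(j)\notin s_{j'}$. Hence, for each $j$, only finitely many $j'<j$ satisfy $t(j)\in s_{j'}$.

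\emph{Step 2: owners.} Say that $j$ \emph{owns} the address $a$ at time $n$ if $j$ reads $a$, the first component of $a$ is $t(j)$, and no $j'<j$ reads $a$ at that time. Each address has at most one owner at each time, and only countably many indices can ever own it. Let $O_j(n)$ be the event that $j$ owns $a_j(n)$ at time $n$. By Step 1 it depends on countably many of the variables $h_u(n)$. For fixed $j$, these events are independent and have the same probability.

We claim that this probability is positive. Let $j_1,\dots,j_r$ be the indices $j'<j$ with $t(j)\in s_{j'}$. Since the sets in $\Scal$ are distinct, we can choose $k$ such that $s_j(k)=t(j)$ and each sequence $s_{j_i}(\cdot)$ differs from $s_j(\cdot)$ somewhere on $\{0,\dots,k\}$. With positive probability, $h_{s_j(0)}(n)=k$ and the map $u\mapsto h_u(n)$ is injective on the finite set
$$ \{s_{j'}(m):0\leq m\leq k,\ j'\in\{j,j_1,\dots,j_r\}\}.$$
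In that case no $j_i$ reads $a_j(n)$, so $O_j(n)$ occurs. It follows that, for each $j$, almost surely $O_j(n)$ occurs for infinitely many negative $n$.

\emph{Step 3: new bits.} Define
$$ x'_a(n)\coloneqq\begin{cases}x_a(n)+y_j(n)&\text{if $j$ owns $a$ at time $n$,}\\ x_a(n)&\text{if $a$ has no owner at time $n$.}\end{cases}$$
Then $Tx'_a(n)=x'_a(n+1)$. Let $\Hcal$ be generated by all the $h_u(n)$. Fix $m\in\Z$. By stationarity, the $y_j(m)$ and the $x_a(n)$ are independent uniform bits, independent of $\Hcal$. For $n\geq m$, let $\mathcal G_n$ be generated by $\Hcal$, the $y_j(m)$, and the $x_a(n')$ with $m\leq n'<n$. By \eqref{walk}, every $x'_a(n)-x_a(n)$ is $\mathcal G_n$-measurable. So, given $\mathcal G_n$, the bits $x'_a(n)$ are independent and uniform; and they are $\mathcal G_{n+1}$-measurable. Since $m$ is arbitrary, all the variables $h_u(n)$ and $x'_a(n)$ are independent. They therefore generate a Bernoulli factor $\Y$.

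\emph{Step 4: recovering the walk.} We show by transfinite induction on $j$ that every $y_j(n)$ is $\Y$-measurable. Put $a=a_j(n)$. On $O_j(n)$, equation \eqref{walk} gives $y_j(n+1)=x'_a(n)$. Off $O_j(n)$, either $a$ has no owner, or its owner is some $j'<j$. The increment $y_j(n+1)-y_j(n)$ is then $x'_a(n)$ or $x'_a(n)+y_{j'}(n)$, respectively. There are countably many possibilities for $a$ and $j'$, and which one occurs is determined by $\Hcal$. Thus we can compute $y_j(n)$ within $\Y$, by starting at the last $n'<n$ for which $O_j(n')$ occurs and adding up the later increments. This closes the induction. The definition of $x'_a(n)$ now shows that the $x_a(n)$ are $\Y$-measurable too, so $\Y=\X(\Scal)$.
\end{proof}

Every factor of $\X(\Scal)$ of Maharam type at most an infinite cardinal $\kappa$ involves at most $\kappa$ coordinates. It is therefore a factor of $\X(\Scal')$ for some subfamily $\Scal'$ of size at most $\kappa$. Countable families of non-empty sets always have weak transversals, so all separable factors of $\X(\Scal)$ are Bernoulli. In particular $\X(\Scal)$ is always mixing.

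\begin{example}[Type $\aleph_1$]\label{omega1}
Let $\Scal$ consist of $\aleph_1$ distinct non-empty subsets of $\N$. It has no weak transversal. So $\X(\Scal)$ is a mixing compact group extension of a separable Bernoulli shift that is almost Bernoulli but not Bernoulli.
\end{example}

\begin{example}[The continuum hypothesis]\label{ch}
Let $\Scal$ consist of all two-element subsets of an infinite set $U$. If $|U|\leq\aleph_1$, embed $U$ in $\omega_1$; taking the larger element of each pair gives a weak transversal. If $|U|\geq\aleph_2$, there is none. Indeed, given one, say $t$, we could find $Z\subset U$ of size $\aleph_1$ containing every pair that $t$ maps into $Z$. Any $v\notin Z$ would then satisfy $t(\{u,v\})=v$ for all $u\in Z$, which is impossible. Taking $U=\R$, we get a system that is Bernoulli if and only if $2^{\aleph_0}=\aleph_1$.
\end{example}

\section{Proof of the locality theorem}

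By Theorem \ref{shelah} and Corollary \ref{npt}, it suffices to show that there is an almost Bernoulli, non-Bernoulli system of Maharam type $\lambda$ if and only if $\mathrm{NPT}_w(\lambda)$ holds.

Let $\X$ be such a system. It is ergodic, since the factor generated by an invariant event is Bernoulli and hence trivial. By Lemma \ref{coords} it has coordinates with $|I|=\lambda$. Closed sets of cardinality less than $\lambda$ give Bernoulli factors, so they are free by Proposition \ref{split}. The set $I$ is not free. Propositions \ref{calculus} and \ref{extract} give $\mathrm{NPT}_w(\lambda)$.

Conversely, let $\Scal$ exemplify $\mathrm{NPT}_w(\lambda)$. For $\lambda=\aleph_1$ we may use Example \ref{omega1}, so assume $\lambda>\aleph_1$. The members of $\Scal$ are non-empty. None is repeated uncountably often, since $\aleph_1$ copies of a countable set have no weak transversal. Deleting repetitions therefore changes neither the size of $\Scal$ nor the absence of a weak transversal, and we may assume that the members are distinct. The system $\X(\Scal)$ has Maharam type $\lambda$, and is not Bernoulli by Proposition \ref{criterion}. A factor of smaller type is a factor of $\X(\Scal')$ for some subfamily $\Scal'$ of size less than $\lambda$. It is thus Bernoulli by Proposition \ref{criterion} and Theorem \ref{main}(ii). \qed

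\section{Automorphisms of compact abelian groups}

We now prove Theorem \ref{groups}, with Pontryagin duality in the role of coordinates. We use two facts about an ergodic automorphism $\theta$ of a compact \emph{metrizable} abelian group $H$. First, it is Bernoulli \cite{lind1,miles}. Second, every skew product $(z,h)\mapsto(Sz,\theta h+\phi(z))$ over an automorphism $S$ of a standard probability space is isomorphic to $S\times\theta$, by a map that only translates the fibres \cite{lind2}.

Let $K$ be a compact Hausdorff abelian group with an ergodic automorphism, and let $\X$ be its Haar probability algebra. Every Borel set agrees almost everywhere with a Baire set, and the Baire $\sigma$-algebra is generated by the characters \cite[Corollary 2.4(ii)]{jt}. The dual group $M\coloneqq\hat K$ is a module over $R\coloneqq\Z[T,T^{-1}]$. An automorphism of a compact abelian group is ergodic precisely when no non-zero character has a finite orbit \cite{halmos}.

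For a submodule $N\subset M$, let $\X_N$ be the factor generated by $N$. The characters in $N$ form an orthonormal basis of $L^2(\X_N)$. Hence $\X_N$ and $\X_{N'}$ are always independent over $\X_{N\cap N'}$.

Call $N$ \emph{saturated} if $T^n-1$ is injective on $M/N$ for all $n\geq1$. The zero submodule is saturated, and so is the union of a chain of saturated submodules. Given a saturated $N$ and $\chi\in M$, let $N'$ consist of those $\psi\in M$ such that $r\psi\in N+R\chi$ for some finite product $r$ of polynomials $T^n-1$, $n\geq1$. Then $N'$ is a saturated submodule containing $N$ and $\chi$. The quotient $N'/N$ is countable, because each such $r$ is injective on $M/N$. By transfinite recursion and Lemma \ref{basic}(i), it suffices to show that $\X_{N'}$ splits over $\X_N$.

Choose a countable submodule $L$ with $N'=N+L$, and put $L_0\coloneqq L\cap N$. The module $L/L_0\cong N'/N$ has no non-zero element with finite orbit, so the automorphism of its dual $H$ is ergodic. A Borel section of the quotient map $\hat L\to\hat L_0$ of compact metrizable groups exhibits $\X_L$ as a skew product over $\X_{L_0}$ with fibre $H$. By the two facts above, $\X_L$ splits over $\X_{L_0}$. Lemma \ref{basic}(ii) then shows that $\X_{N'}=\X_N\vee\X_L$ splits over $\X_N$. \qed

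\appendix

\section{Singular compactness for freeness relations}\label{singular-sec}

Here we prove Lemma \ref{singular}. Replacing each closed set $B$ between $A$ and $C$ by $B\setminus A$ gives a freeness relation on $C\setminus A$, with dependence map $i\mapsto D(i)\setminus A$. So we may assume $A=\emptyset$ and $C=I$. Thus $|I|=\kappa$ is singular, and all smaller closed sets are free.

For infinite $\rho<\kappa$, call a closed set $H$ of size at most $\rho$ \emph{$\rho$-pure} if $H\free H'$ for every closed $H'\supset H$ of size at most $\rho$. We claim that every set $Z$ of size at most $\rho$ lies in a $\rho$-pure set. Otherwise there is a continuous chain $(H_\alpha)_{\alpha<\rho^+}$ of closed supersets of $Z$, of size at most $\rho$, with $H_\alpha\nfree H_{\alpha+1}$ for all $\alpha$. Its union $H$ has size at most $\rho^+<\kappa$, so it is free; let $F$ be a witness. Since $\rho^+$ is regular and uncountable, some $H_\alpha$ is $F$-closed. Then $H_\alpha\free H$, and (F3) gives $H_\alpha\free H_{\alpha+1}$, a contradiction.

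Let $\nu$ be the cofinality of $\kappa$, and let $(\rho_\gamma)_{\gamma<\nu}$ be a continuous increasing sequence of cardinals greater than $\nu$ with supremum $\kappa$. Write $I=\bigcup_{\gamma<\nu}Z_\gamma$ with $0<|Z_\gamma|\leq\rho_\gamma$, and put $H_\gamma^{-1}\coloneqq\emptyset$. By recursion on $n\in\N$, for all $\gamma<\nu$ at once, choose $\rho_\gamma$-pure sets $H_\gamma^n\supset Z_\gamma$, surjections $e_\gamma^n\colon\rho_\gamma\to H_\gamma^n$, and witnesses $F_\gamma^n$ for $H_\gamma^{n-1}\free H_\gamma^n$, such that $H_\gamma^{n+1}$ contains
\begin{itemize}
\item[(a)] $H_\beta^n$, for all $\beta\leq\gamma$;
\item[(b)] $e_\beta^n(\zeta)$, for all $\gamma<\beta<\nu$ and $\zeta<\rho_\gamma$;
\item[(c)] $F_{\gamma+1}^m(i)$, for all $0\leq m\leq n$ and $i\in H_\gamma^n$.
\end{itemize}
These requirements involve at most $\rho_\gamma$ points, so the claim lets us meet them. The witnesses exist by purity when $n\geq1$, and by hypothesis when $n=0$.

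Put $H_\gamma\coloneqq\bigcup_nH_\gamma^n$. These closed sets cover $I$, and they increase by (a). The chain is continuous: if $\beta$ is a limit ordinal and $\zeta<\rho_\beta$, then $\zeta<\rho_\gamma$ for some $\gamma<\beta$, so $e_\beta^n(\zeta)\in H_\gamma$ by (b). Since $H_0$ is free, by (F1) it remains to show that $H_\gamma\free H_{\gamma+1}$.

The sets $G_m\coloneqq H_\gamma\cup H_{\gamma+1}^m$, $m\geq-1$, increase from $H_\gamma$ and have union $H_{\gamma+1}$. For $m\geq0$, the closed set
$$ G_{m-1}\cap H_{\gamma+1}^m=H_{\gamma+1}^{m-1}\cup(H_\gamma\cap H_{\gamma+1}^m)$$
is $F_{\gamma+1}^m$-closed by (c). Hence $G_{m-1}\cap H_{\gamma+1}^m\free H_{\gamma+1}^m$ by (F4), and $G_{m-1}\free G_m$ by (F2). A last application of (F1) gives $H_\gamma\free H_{\gamma+1}$. \qed

\end{document}
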